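\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the Axis Theorem for crossing and contact graphs of quasi-median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a quasi-median graph $X$ with boundedly many cliques at each vertex, a theorem of Genevois states that an isometry of $X$ with unbounded orbits in the contact graph, or in the crossing graph if $X$ has no cut-vertex, has a power that translates a bi-infinite geodesic there. In particular, translation lengths in these graphs are rational. In this article, we give a short proof, which starts from an arbitrary orbit and uses only the basic properties of hyperplanes. We also recover the uniform bound on denominators for hyperbolic $X$, with a smaller exponent.
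\end{abstract}

\tableofcontents

\section{Introduction}

Given an isometry $g$ of a connected graph $Y$, the average speed at which $g$ moves a vertex $y$ is measured by the \emph{translation length}
$$\tau(g):= \lim\limits_{n \to + \infty} \frac{d(y,g^ny)}{n},$$
which is independent of $y$. An \emph{axis} of $g$ is a bi-infinite geodesic that $g$ translates non-trivially along itself. If $g^k$ has an axis, then $k \tau(g)$ is an integer. Rationality of translation lengths has been obtained in this way for hyperbolic groups \cite{Gromov, Delzant}, for mapping class groups acting on curve graphs \cite{Bowditch}, and, by Baik, Seo and Shin \cite{BSS}, for right-angled Artin groups acting on the extension graphs of Kim and Koberda \cite{KK}.

\medskip \noindent
Genevois \cite{Gen} placed the last example in a much wider setting. The hyperplanes of a quasi-median graph $X$ are the vertices of two graphs: the \emph{crossing graph} $\Delta X$, where adjacency means being transverse, and the \emph{contact graph} $\Gamma X$, where it means having intersecting carriers. These include the contact graphs of CAT(0) cube complexes \cite{Hagen} and the extension graphs of right-angled Artin groups. Our purpose is to give a simpler proof of his Axis Theorem \cite[Theorem~1.1]{Gen}.

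\begin{thm}\label{thm:Axis}
Let $X$ be a quasi-median graph in which every vertex lies in at most $N$ cliques. Let $\Omega X$ be either $\Gamma X$ or, provided that $X$ has no cut-vertex, $\Delta X$. If $g \in \mathrm{Isom}(X)$ has unbounded orbits in $\Omega X$, then $g^k$ has an axis in $\Omega X$ for some $k \geq 1$.
\end{thm}

\noindent
Since bounded orbits give translation length zero, we deduce:

\begin{cor}
For $X$ and $\Omega X$ as above, every isometry of $X$ has a rational translation length in $\Omega X$.
\end{cor}

\noindent
The argument of \cite{Gen} is the only earlier proof in this generality that we know of. It first constructs an axis of $g$ in $X$ (Proposition~2.15 there), proves a separation theorem for convex subgraphs (Proposition~2.11), and describes loxodromic isometries in terms of strongly separated hyperplanes (Proposition~3.9). These results show that the hyperplanes around the axis span an isometrically embedded, locally finite quasi-line in $\Omega X$, to which a criterion quoted from \cite{Delzant, BSS} is applied.

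\medskip \noindent
We keep Genevois's idea of restricting to the hyperplanes that touch an invariant convex set, but we need none of these four ingredients. Our convex set is the hull of an arbitrary orbit. A doubling inequality shows that $\tau(g)>0$ (Proposition~\ref{prop:Loxo}). This alone forces the hull to consist of finitely many orbits of vertices (Claim~\ref{claim:Finite}), and the pigeonhole principle then produces the axis (Proposition~\ref{prop:Criterion}). The proof is complete at the end of Section~\ref{section:General}, and its only input is Theorem~\ref{thm:QM}.

\medskip \noindent
The power $k$ can be controlled by the same method. A general bound is given in Theorem~\ref{thm:Bound}, and in the hyperbolic case it reads as follows.

\begin{thm}\label{thm:Hyp}
If geodesic triangles in $X$ are $\delta$-slim, then Theorem~\ref{thm:Axis} holds with $k \leq N^{2\delta+1}$.
\end{thm}

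\noindent
The bound in \cite[Corollary~4.8]{Gen} is $N^{8 \delta}$. Ours is no larger when $\delta \geq 1/6$, and for smaller $\delta$ the graph $X$ is a tree. The algorithmic questions studied in \cite[Section~5]{Gen} are a separate matter, which we do not address.

\medskip \noindent
Several of our steps have precedents. Lemma~\ref{lem:Straight} is a weak form of the existence of hierarchy paths, and it is proved by the usual exchange argument; see \cite{BHS}, \cite[Section~3.1]{Val} and \cite[Claim~4.5 and Lemma~5.13]{Gen}. The conclusion of Proposition~\ref{prop:Loxo} is known, from \cite{Gen} or because contact graphs are quasi-trees \cite{Hagen, Val} and quasi-trees have no parabolic isometries \cite{Manning}; our contribution is the direct proof. The removal of loops in Proposition~\ref{prop:Criterion} is the classical device behind minimum cycle means \cite{Karp}, and it was used for translation lengths in Helly graphs in \cite{HO}. Finally, bounding $k$ by counting disjoint axes is the method of \cite{Delzant, Bowditch, BSS}.

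\section{Quasi-median geometry}

\noindent
We refer to \cite{BMW, QM} for the definition of quasi-median graphs, and recall only the vocabulary we need. Let $X$ be such a graph, with metric $d_X$. A \emph{clique} is a maximal complete subgraph. The \emph{interval} $I(a,b)$ is the set of vertices lying on geodesics from $a$ to $b$, and a set of vertices is \emph{convex} if it contains the interval between any two of its points. A subgraph $Y$ is \emph{gated} if every vertex $a$ has a \emph{gate} in $Y$, i.e.\ a vertex $p \in Y$ with $p \in I(a,y)$ for all $y \in Y$. Gated subgraphs are convex.

\paragraph{Hyperplanes.} Declare two edges equivalent if they are sides of one triangle or opposite sides of a square. The classes of the equivalence relation thus generated are the \emph{hyperplanes}. Deleting the edges of a hyperplane $H$ cuts $X$ into components, the \emph{sectors} of $H$, and $H$ \emph{separates} two vertices if they lie in different sectors. The \emph{carrier} $N(H)$ is the subgraph induced by the endpoints of the edges of $H$. We say that $H$ \emph{touches} a vertex, or a set of vertices, if $N(H)$ meets it. Two hyperplanes are \emph{transverse} if they contain adjacent sides of a square, and \emph{in contact} if they touch a common vertex. Transverse hyperplanes are in contact.

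\begin{thm}[{\cite[Section~2]{QM}; see also \cite[Section~2]{Val}}]\label{thm:QM}
In a quasi-median graph:
\begin{itemize}
	\item[(i)] A path is a geodesic if and only if it contains at most one edge of each hyperplane. The hyperplanes crossed by a geodesic are those separating its endpoints.
	\item[(ii)] Carriers, sectors, and non-empty intersections of finitely many sectors are gated.
	\item[(iii)] A hyperplane $K$ separates two vertices of $N(H)$ if and only if it is equal or transverse to $H$.
\end{itemize}
\end{thm}

\noindent
Item (iii) is the form in which we use the decomposition of a carrier as the product of a fibre and a clique. We record an immediate consequence of (i).

\begin{lemma}\label{lem:Interval}
A vertex $v$ belongs to $I(a,b)$ if and only if every sector containing $v$ contains $a$ or $b$. Hence, if $p$ is the gate of $a$ in a gated subgraph $Y$, every sector containing $p$ but not $a$ contains $Y$.
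\end{lemma}

\begin{proof}
Geodesics from $a$ to $v$ and from $v$ to $b$ concatenate to a geodesic exactly when no hyperplane crosses both of them. This is the first assertion. For the second, apply the first to $p \in I(a,y)$ for each $y \in Y$.
\end{proof}

\section{Crossing and contact graphs}

\noindent
From now on, $X$, $N$ and $\Omega X$ are as in Theorem~\ref{thm:Axis}, and $d$ is the metric of $\Omega X$. All the edges of a clique belong to one hyperplane, so at most $N$ hyperplanes touch any given vertex.

\subsection{Comparison of the two graphs}

\noindent
The assumption on cut-vertices enters only through the next lemma, after which both graphs can be treated together.

\begin{lemma}\label{lem:Contact}
Two hyperplanes in contact are at distance at most $N$ in $\Omega X$. In particular, $\Omega X$ is connected.
\end{lemma}

\begin{proof}
Only $\Delta X$ requires an argument. Let $H,H'$ contain edges $vu,vu'$ respectively, and let $u=u_0, \ldots, u_r=u'$ be a path avoiding $v$. Choose a geodesic from $v$ to each $u_i$, and let $K_i$ be the hyperplane of its first edge. Thus $K_0=H$, $K_r=H'$, and every $K_i$ touches $v$. As at most $N$ hyperplanes touch $v$, it is enough to show that $K_i$ and $K_{i+1}$ are always equal or transverse.

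\medskip \noindent
If they are not, then $N(K_{i+1})$ lies in the sector of $K_i$ containing $v$, by Theorem~\ref{thm:QM}(iii). The geodesic from $v$ to $u_i$ leaves this sector with its first edge and never returns, so it does not cross $K_{i+1}$. Hence $K_{i+1}$ separates $u_i$ from $u_{i+1}$. By symmetry, so does $K_i$. But only one hyperplane separates two adjacent vertices.
\end{proof}

\subsection{Geodesics}

\begin{lemma}\label{lem:Bottleneck}
Let $A,B$ be hyperplanes touching vertices $a,b$ respectively, and let $K$ separate $a$ from $b$. Every path from $A$ to $B$ in $\Omega X$ contains a hyperplane equal or transverse to $K$. Consequently,
$$d(A,K)+d(K,B) \leq d(A,B)+2.$$
\end{lemma}

\begin{proof}
Otherwise, each carrier along the path lies in a single sector of $K$. Consecutive carriers intersect, so this is always the same sector, and it contains both $a$ and $b$.
\end{proof}

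\begin{lemma}\label{lem:Straight}
Let $A,B$ be hyperplanes touching vertices $a,b$ respectively. Some geodesic from $A$ to $B$ in $\Omega X$ consists of hyperplanes touching $I(a,b)$.
\end{lemma}

\begin{proof}
Among the geodesics $H_0, \ldots, H_r$ from $A$ to $B$, take one minimising $\sum_i d_X(a,N(H_i))$. Let $p$ be the gate of $a$ in $N(H_i)$, and suppose that $p \notin I(a,b)$. By Lemma~\ref{lem:Interval}, some hyperplane $K$ has a sector that contains $N(H_i)$ but neither $a$ nor $b$. Applying Lemma~\ref{lem:Bottleneck} on each side of $H_i$, we find $j<i<l$ such that $H_j$ and $H_l$ are within distance $1$ of $K$. Then $l-j=2$, so replacing $H_i$ with $K$ gives another geodesic from $A$ to $B$. Since a geodesic from $a$ to $p$ crosses $K$, we have $d_X(a,N(K))<d_X(a,p) = d_X(a,N(H_i))$. This contradicts minimality.
\end{proof}

\subsection{Loxodromic isometries}

\noindent
The following notation is kept until Section~\ref{section:Example}. Let $g \in \mathrm{Isom}(X)$ have unbounded orbits in $\Omega X$, and let $\tau$ be its translation length there. Fix any vertex $x$ and any hyperplane $A$ touching $x$. For $j \in \mathbb{Z}$, set
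$$x_j:=g^jx, \qquad A_j:=g^jA, \qquad \mathcal{W}_j:= \{ \text{hyperplanes separating $x_j$ from $x_{j+1}$} \}.$$
A hyperplane separating two points of the orbit of $x$ belongs to some $\mathcal{W}_j$. Because $\mathcal{W}_0$ is finite and $\mathcal{W}_j=g^j \mathcal{W}_0$, there is a constant $s \geq 0$ such that $d(A_j,K) \leq s$ whenever $K \in \mathcal{W}_j$.

\begin{prop}\label{prop:Loxo}
The translation length $\tau$ is positive.
\end{prop}

\begin{proof}
Let $M(n):= \max_{0 \leq j \leq n} d(A_0,A_j)$, which is the diameter of $\{A_0, \ldots, A_n\}$, and let $c:=2(N+s+2)$. We claim that, for every $n \geq 1$,
\begin{equation}\label{eq:Doubling}
M(2n)-c \geq 2 \left( M(n)-c \right).
\end{equation}
This suffices. Indeed, $M(n)>c$ for some $n$, so $M$ grows linearly along the sequence $n,2n,4n, \ldots$, whereas $\tau=0$ would give $M(n)=o(n)$.

\medskip \noindent
Write $D:=M(2n)=d(A_0,A_m)$ with $0 \leq m \leq 2n$. We have to show that $M(n) \leq (D+c)/2$, which is clear if $D \leq N$. So assume that $D>N$; in particular $x_m \neq x_0$. List $A_0$, then the hyperplanes crossed by a geodesic from $x_0$ to $x_m$ in their order, then $A_m$. By Lemma~\ref{lem:Contact}, consecutive terms are at distance at most $N$. So some hyperplane $K$ separating $x_0$ from $x_m$ satisfies $|d(A_0,K)-D/2| \leq N$. It is at distance at least $D/2-N$ from both $A_0$ and $A_m$.

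\medskip \noindent
For each $0 \leq j \leq 2n$, the hyperplane $K$ separates $x_j$ from $x_0$ or from $x_m$, so Lemma~\ref{lem:Bottleneck} gives
$$d(A_j,K) \leq D+2-(D/2-N) = D/2+N+2.$$
Also, $K \in \mathcal{W}_i$ for some $0 \leq i<m$. Hence $d(A_i,A_j) \leq (D+c)/2$ for all $0 \leq j \leq 2n$. As $|i-j|$ takes every value between $0$ and $n$, we get $M(n) \leq (D+c)/2$.
\end{proof}

\section{Axes and rational translation lengths}

\subsection{General case}\label{section:General}

\noindent
By subadditivity, every vertex $H$ of $\Omega X$ satisfies
\begin{equation}\label{eq:Lower}
d(H,g^kH) \geq |k| \tau \quad \text{for all } k \in \mathbb{Z}.
\end{equation}
If equality holds for some $k \geq 1$, then $d(H,g^{kn}H)=n \cdot d(H,g^kH)$ for all $n \geq 1$. In that case, the $\langle g^k \rangle$-translates of any geodesic from $H$ to $g^kH$ concatenate to an axis of $g^k$. So we are looking for a case of equality.

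\begin{prop}\label{prop:Criterion}
Let $Z$ be a non-empty union of finitely many $\langle g \rangle$-orbits of hyperplanes. Assume that any two elements of $Z$ are joined by a geodesic of $\Omega X$ with all its vertices in $Z$. Then some $g^k$, $k \geq 1$, has an axis with all its vertices in $Z$.
\end{prop}

\begin{proof}
Let $q$ be the number of orbits, and suppose that \eqref{eq:Lower} is strict for all $H \in Z$ and $k \neq 0$. Since $\tau>0$, only finitely many pairs $(H,k) \in Z \times \mathbb{Z}$ satisfy $d(H,g^kH) \leq q$, up to translating $H$. So there is a $\lambda> \tau$ such that
\begin{equation}\label{eq:Lambda}
d(H,g^kH) \geq |k| \lambda
\end{equation}
for all these pairs. We prove \eqref{eq:Lambda} for every pair by induction on $r:=d(H,g^kH)$. This gives $\tau \geq \lambda$, a contradiction.

\medskip \noindent
Let $r>q$, and take a geodesic $H=H_0, \ldots, H_r=g^kH$ in $Z$. There exist $0 \leq a<b \leq q$ and $j \in \mathbb{Z}$ with $H_b=g^jH_a$, and then $b-a \geq |j| \lambda$. Deleting the segment from $H_a$ to $H_b$ and translating the remainder $H_b, \ldots, H_r$ by $g^{-j}$, we obtain a path of length $r-(b-a)$ from $H$ to $g^{k-j}H$. By induction, $r-(b-a) \geq |k-j| \lambda$. Adding the two inequalities yields $r \geq |k| \lambda$.
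\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Axis}.]
Let $C$ be the set of vertices $v \in X$ such that every sector containing $v$ contains some $x_j$. It contains $x$, it is $\langle g \rangle$-invariant, and it is convex by Lemma~\ref{lem:Interval}.

\begin{claim}\label{claim:Finite}
The set $C$ consists of finitely many $\langle g \rangle$-orbits.
\end{claim}

\noindent
Set $R:=(2s+1)/\tau$. By \eqref{eq:Lower}, we have $|i-j| \tau \leq d(A_i,A_j)$, so
\begin{equation}\label{eq:Local}
H \in \mathcal{W}_i, \ K \in \mathcal{W}_j, \ d(H,K) \leq 1 \quad \Longrightarrow \quad |i-j| \leq R.
\end{equation}
In particular, each hyperplane belongs to finitely many $\mathcal{W}_j$, so only finitely many of its sectors meet the orbit of $x$.

\medskip \noindent
Let $v \in C$. By the definition of $C$, a hyperplane separating $v$ from a point of the orbit separates two points of the orbit, so it belongs to some $\mathcal{W}_j$. The orbit is not a single point, so we can apply this to the first edge of a geodesic from $v$ to some $x_i \neq v$. After translating $v$ by a power of $g$, we may therefore assume that some $H \in \mathcal{W}_0$ touches $v$. Pick $y \in N(H)$ on a geodesic from $x_0$ to $x_1$.

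\medskip \noindent
Let $K$ separate $v$ from $x_0$. Either $K$ separates $x_0$ from $y$, and then $K \in \mathcal{W}_0$; or it separates $y$ from $v$, and then it is equal or transverse to $H$. In both cases, by \eqref{eq:Local}, $K$ belongs to the finite set $\bigcup_{|j| \leq R} \mathcal{W}_j$. Thus $v$ is determined by its sectors with respect to this fixed finite set of hyperplanes, and there are finitely many choices for each of these sectors. This proves Claim~\ref{claim:Finite}.

\medskip \noindent
Let $Z$ be the set of hyperplanes touching $C$. It consists of finitely many orbits, by Claim~\ref{claim:Finite} and because at most $N$ hyperplanes touch each vertex. By Lemma~\ref{lem:Straight} and the convexity of $C$, any two of its elements are joined by a geodesic in $Z$. Proposition~\ref{prop:Criterion} concludes the proof.
\end{proof}

\subsection{Hyperbolic case}

\noindent
We now estimate the power $k$. By \eqref{eq:Local}, every hyperplane $K$ has sectors $K^-$ and $K^+$ containing respectively $x_{-j}$ and $x_j$ for all large $j$. They do not depend on $x$: given another vertex $x'$, only finitely many of the pairwise distinct hyperplanes $g^{-j}K$ separate $x$ from $x'$. Call $K$ \emph{two-sided} if $K^- \neq K^+$. Let $\mathrm{HQC}(g)$ be the supremum of the integers $n \geq 0$ for which there are two collections of $n$ two-sided hyperplanes, each member of one being transverse to each member of the other. If $g$ has an axis in $X$, the two-sided hyperplanes are those crossing it, so this is the invariant of \cite[Definition~2.22]{Gen}. The next statement contains Theorem~\ref{thm:Hyp}.

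\begin{thm}\label{thm:Bound}
Theorem~\ref{thm:Axis} holds with $k \leq N^{2 \mathrm{HQC}(g)+1}$. If geodesic triangles in $X$ are $\delta$-slim, it holds with $k \leq N^{2 \delta+1}$.
\end{thm}

\begin{proof}
Let $C_0 \subset C$ be the set of vertices lying in $K^- \cup K^+$ for every hyperplane $K$. It is $\langle g \rangle$-invariant, and convex by Lemma~\ref{lem:Interval}. The vertices of a clique lie in distinct sectors of its hyperplane, so each vertex of $C_0$ has at most $N$ neighbours in $C_0$.

\medskip \noindent
To find a vertex in $C_0$, let $\mathcal{B}$ be the set of hyperplanes belonging both to some $\mathcal{W}_i$ with $i<0$ and to some $\mathcal{W}_j$ with $j \geq 0$. It is finite by \eqref{eq:Local}. If $K \notin \mathcal{B}$, the sector of $K$ containing $x$ contains all the $x_j$ with $j \geq 0$ or all those with $j \leq 0$. The intersection $\bigcap_{K \in \mathcal{B}} K^+$ (which is $X$ if $\mathcal{B} = \emptyset$) contains $x_j$ for large $j$; let $o$ be the gate of $x$ in it. If $K \in \mathcal{B}$, then $o \in K^+$. If $K$ separates $x$ from $o$, then $o \in K^+$ by Lemma~\ref{lem:Interval}. For every other $K$, the vertices $o$ and $x$ share a sector, which is $K^-$ or $K^+$. Hence $o \in C_0$.

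\medskip \noindent
Define the height of $v \in C_0$ by
$$h(v):= \sum\limits_K \left( \mathbf{1}_{K^+}(v)- \mathbf{1}_{K^+}(o) \right),$$
where only the hyperplanes separating $o$ from $v$ contribute. Heights of adjacent vertices differ by $1$, and $h(gv)=h(v)+h(go)$. Set $L:=h^{-1}(0)$ and $D:= \sup_{v \in L} d_X(o,v)$.

\begin{claim}\label{claim:Level}
Every $v \in L$ is at even distance from $o$, and $D \leq 2 \mathrm{HQC}(g)$. If triangles are $\delta$-slim, then $D \leq 2 \delta$.
\end{claim}

\noindent
The hyperplanes separating $o$ from $v \in L$ are two-sided. They split into two collections of equal size: the set $\mathcal{H}$ of those with $v \in K^+$, and the set $\mathcal{V}$ of those with $o \in K^+$. Let $H \in \mathcal{H}$ and $V \in \mathcal{V}$. Each of the connected subgraphs $H^-,H^+$ meets both $V^-$ and $V^+$, as witnessed by $o$, $v$ and $x_{\pm n}$ for large $n$. So each contains an edge of $V$, and $H$ is transverse to $V$ by Theorem~\ref{thm:QM}(iii). Therefore $d_X(o,v)=2 |\mathcal{H}| \leq 2 \mathrm{HQC}(g)$.

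\medskip \noindent
Next, take $n$ so large that $x_{\pm n} \in K^{\pm}$ for every $K$ that belongs to $\mathcal{B}$ or separates two of $x,o,v$. Every sector containing $o$ or $v$ then contains $x_{-n}$ or $x_n$, so $o,v \in I(x_{-n},x_n)$. Moreover, $d_X(x_{-n},v)-d_X(x_{-n},o)=|\mathcal{H}|-|\mathcal{V}|=0$. If triangles are $\delta$-slim, $v$ is within $\delta$ of a point on a geodesic from $x_{-n}$ to $x_n$ through $o$, and this point must be within $\delta$ of $o$. This proves Claim~\ref{claim:Level}.

\medskip \noindent
It remains to show that we can take $k \leq N^{D+1}$, and we may assume that $D$ is finite. The orbit of $o$ is infinite, since $\tau>0$ and finitely many hyperplanes touch $o$. Adding backtracks to a geodesic, we can reach every vertex of $L$ from $o$ by a walk of length exactly $D$ in $C_0$. So $|L| \leq N^D$. In particular, $L$ does not contain the orbit of $o$, i.e.\ $h(go) \neq 0$.

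\medskip \noindent
Let $Z_0$ be the set of hyperplanes touching $C_0$. Proposition~\ref{prop:Criterion} applies to it just as it did to $Z$. Let $k \geq 1$ be minimal such that $g^k$ has an axis $\gamma$ in $Z_0$. As at most $N^{D+1}$ hyperplanes touch $L$, the following claim finishes the proof.

\begin{claim}\label{claim:Disjoint}
The axes $\gamma, g \gamma, \ldots, g^{k-1} \gamma$ are pairwise disjoint, and each contains a hyperplane touching $L$.
\end{claim}

\noindent
If two of them meet, there exist $H \in \gamma$ and $j \notin k \mathbb{Z}$ with $g^jH \in \gamma$. Changing $j$ by a multiple of $k$, we may assume that $g^jH$ lies between $H$ and $g^kH$. Then
$$k \tau = d(H,g^jH)+d(g^jH,g^kH) \geq |j| \tau+|k-j| \tau.$$
So $0<j<k$ and $d(H,g^jH)=j \tau$. Thus $g^j$ has an axis in $Z_0$, contrary to the choice of $k$.

\medskip \noindent
Now suppose that no hyperplane of $g^i \gamma$ touches $L$. For $H \in g^i \gamma$, the set $N(H) \cap C_0$ is convex, so $h$ has a constant sign on it. Let $H'$ be the next hyperplane on $g^i\gamma$, and let $a \in N(H) \cap C_0$. The gate of $a$ in $N(H')$ lies on a geodesic from $a$ to a vertex of $N(H') \cap C_0$, and on one from $a$ to a vertex of $N(H') \cap N(H)$. So it belongs to $N(H) \cap N(H') \cap C_0$, and the sign is the same for $H$ and $H'$. It is therefore constant along $g^i \gamma$. But $h(g^{kn}a)=h(a)+kn \cdot h(go)$ takes both signs as $n$ ranges over $\mathbb{Z}$, a contradiction.
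\end{proof}

\noindent
If $x$ is chosen on an axis of $g$ in $X$, then $\mathcal{B}= \emptyset$, $o=x$, and $C_0$ is the convex hull of that axis. So, as in \cite[Theorem~4.1]{Gen}, the proof also locates the axis in $\Omega X$: one of its hyperplanes touches this hull within distance $2\mathrm{HQC}(g)$ of $x$.

\subsection{An example}\label{section:Example}

\noindent
In the arXiv version of \cite[Theorem~4.1]{Gen}, the general bound is stated as $k \leq N^{\mathrm{QC}(g)}$, where $\mathrm{QC}(g)$ is the largest Hausdorff distance between two bi-infinite geodesics in the convex hull of an axis in $X$. The following example shows that the exponent needs an additive constant, as in Theorem~\ref{thm:Bound}.

\medskip \noindent
Start from the line $\mathbb{Z}$ and, for each $t \in \mathbb{Z}$, glue a strip of two squares along the segment $[t,t+2]$. The result is a median graph of maximal degree $5$. The shift $g : t \mapsto t+1$ has a convex axis, and $\mathrm{QC}(g)=\mathrm{HQC}(g)=0$. Carriers have uniformly bounded diameter, so $g$ has positive translation length in the contact graph. The hyperplanes running along the strips attached to $[t,t+2]$ and $[t+2,t+4]$ are in contact, so this length is at most $1/2$. Hence $g$ itself has no axis in the contact graph, and $k \geq 2$.

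\end{document}
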